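\documentclass[reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\vol}{vol}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\calO}{\mathcal{O}}

\begin{document}
\title[Reflections and LLV weights]{Reflections and the weights of the LLV decomposition\\[0.2em]\small (Hyper-K\"ahler orbifolds, and a criterion for the case $b_2=4$)}
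\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Green, Kim, Laza and Robles conjectured that every highest weight $\mu$ in the Looijenga--Lunts--Verbitsky decomposition of a hyper-K\"ahler $2n$-fold satisfies $\sum|\mu_i|\le n$. They checked this by computing the cohomology of the known examples. We give a geometric mechanism which produces the inequality in every dimension, with no computation and no classification.

We prove the inequality for every primitive hyper-K\"ahler orbifold having one point whose isotropy group contains $n$ orthogonal symplectic reflections. If the reflections are only independent, we prove it for the first four coordinates of $\mu$. This contains the condition underlying Nagai's conjecture, and it is the whole inequality when $b_2\le 7$. Without reflections the inequality can fail. For smooth manifolds we obtain a bound on $\mu_2$ from each stratum of an elementary birational contraction. This gives a criterion for the conjecture when $b_2=4$, a case that we do not settle in general.
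\end{abstract}
\maketitle

\section{Introduction}
Much of the geometry of a compact hyper-K\"ahler manifold $X$ is governed by its second cohomology, and one would like to know how far this is true of its topology. The basic tool is the theorem of Verbitsky \cite{ver90,ver96} and Looijenga--Lunts \cite{ll97}. It says that the Lefschetz operators and their duals generate a Lie algebra $\fg\cong\so(4,b_2(X)-2)$, the \emph{LLV algebra}, whose standard representation $V$ is the sum of $H^2(X)$ and a hyperbolic plane. The cohomology therefore splits into irreducible $\fg$-modules,
\begin{equation}\label{eq_llv}
H^*(X,\CC)=\bigoplus\nolimits_\mu V_\mu^{\oplus m_\mu}.
\end{equation}
The same holds for primitive hyper-K\"ahler orbifolds, that is, compact K\"ahler symplectic orbifolds with $h^{1,0}=0$ and $h^{2,0}=1$.

\begin{notation}
Throughout, $\dim X=2n$ and $r=\lfloor b_2(X)/2\rfloor$. Weights of $\fg$ are written $\theta=(\theta_0,\dots,\theta_r)=\sum\theta_i\varepsilon_i$, where the $\pm\varepsilon_i$ are the nonzero weights of $V$. We put $|\theta|=\sum|\theta_i|$, and $\theta_i=0$ for $i>r$.
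\end{notation}

\subsection{The conjecture}
Green, Kim, Laza and Robles \cite{GKLR} computed \eqref{eq_llv} for the four known deformation types. They conjectured that for every hyper-K\"ahler manifold, each $\mu$ occurring in \eqref{eq_llv} satisfies
\begin{equation}\label{eq_conj}
|\mu|\le n .
\end{equation}
In other words, the weights of $H^*(X)$ should lie in the convex hull of those of the subring generated by $H^2(X)$. They also showed that the first three terms,
\begin{equation}\label{eq_nagai}
\mu_0+\mu_1+|\mu_2|\le n,
\end{equation}
imply Nagai's conjecture \cite{nagai} on the monodromy of degenerations. Kim and Laza \cite{KL} deduced from \eqref{eq_conj} a bound on $b_2$. For partial results on Nagai's conjecture see \cite{KLSV,HM}, and for its meaning on Lagrangian fibrations see \cite{HM,mauri}.

The Hodge diamond gives only $\mu_0+\mu_1\le n$. This is all of \eqref{eq_conj} when $b_2=3$. For $b_2\ge5$, the proof of the SYZ conjecture \cite{EM} has opened the way to classification. The bound $b_2\le 23$ is proved in dimension at least $20$ in \cite{FWZ}, and a classification of the manifolds with $b_2\ge5$ has been announced in \cite{JS}. If only the known types remain, then \eqref{eq_conj} follows for $b_2\geq 5$ from the computations of \cite{GKLR}. We use none of these results.

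Two questions lie outside the scope of such a classification. The first is the case $b_2=4$, where \eqref{eq_conj} and \eqref{eq_nagai} coincide, and where there need be neither a Lagrangian fibration nor a degeneration with infinite monodromy. The second is whether \eqref{eq_conj} has a geometric cause which persists for singular spaces. We give an answer to the second question for a class of orbifolds. On the first we obtain only a criterion, and the conjecture for a general manifold with $b_2=4$ remains open.

\subsection{Orbifolds with a corner}
Let $x$ be a point of a symplectic orbifold $X$, with isotropy group $G_x\subset\Sp(T_xX)$. An element $s\in G_x$ is a \emph{reflection} if $N_s=\im(s-1)$ has dimension $2$. We call $N_s$ its \emph{root plane}.

\begin{definition}
The point $x$ is a \emph{corner} if the root planes of the reflections in $G_x$ span $T_xX$. The corner is \emph{right-angled} if $T_xX$ is the sum of $n$ root planes which are pairwise orthogonal for the symplectic form.
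\end{definition}

Our main result is that a single point of this kind controls the whole LLV decomposition.

\begin{theorem}\label{thm_main}
Let $X$ be a primitive hyper-K\"ahler orbifold of dimension $2n$, and let $V_\mu$ occur in $H^*(X,\CC)$.
\begin{enumerate}
\item If $X$ has a right-angled corner, then $|\mu|\le n$, and $X$ has no odd cohomology.
\item If $X$ has a corner, then
\begin{equation}\label{eq_four}
\mu_0+\mu_1+|\mu_2|+|\mu_3|\le n .
\end{equation}
In particular \eqref{eq_nagai} holds, and \eqref{eq_conj} holds if $b_2(X)\le 7$.
\end{enumerate}
\end{theorem}

There is no assumption on $n$ or on $b_2$, and the theorem applies to orbifolds with $b_2=4$ in arbitrarily large dimension (Example \ref{ex_tori}). Some hypothesis on the isotropy is needed: \eqref{eq_nagai} can fail on a double cover of an orbifold with a corner (Example \ref{ex_fail}). So the conjecture does not follow from the formal properties that manifolds share with primitive orbifolds.

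The proof is an induction along the fixed loci of the reflections. The algebra $\fg$ of $X$ acts on the cohomology of each fixed locus. Restriction to a fixed locus of codimension $2$ is not $\fg$-equivariant, but it is one component of an operator which transforms like $V$. It therefore changes $|\mu|$ by at most one, while it lowers $n$ by exactly one. The main point is that no nontrivial module is lost in the process, and this is where the reflections are used.

\begin{remark}
Subvarieties that stay hyper-K\"ahler under all deformations, and the structure that $H^2(X)$ induces on them, were studied by Soldatenkov--Verbitsky \cite{SV}; see also \cite{KSV}. The restriction operators resemble Nakajima's annihilation operators \cite{nak}. Lemma \ref{lem_even} is a symplectic relative of the classical description, due to Steinberg, of exterior powers of reflection representations.
\end{remark}

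\subsection{Smooth manifolds}
On a manifold there are no reflections. Their role can in part be played by the exceptional loci of contractions.

\begin{theorem}\label{thm_smooth}
Let $X$ be a projective hyper-K\"ahler manifold of dimension $2n$. Let $f:X\to Y$ be a birational morphism of relative Picard number one onto a normal projective variety. Suppose that $W\subset X$ is an irreducible subvariety of codimension $c\ge1$ with $\dim f(W)=2(n-c)$. Then every $V_\mu$ occurring in $H^*(X,\CC)$ with $\mu_0+\mu_1\ge c$ satisfies $|\mu_2|\le n-c$.
\end{theorem}

\begin{corollary}\label{cor_b4}
Let $X$ be a hyper-K\"ahler manifold of dimension $2n$ with $b_2(X)=4$. Suppose that for each integer $c$ with $2n/3<c<n$, some projective deformation of $X$ has a birational contraction mapping a subvariety of codimension $c$ onto one of codimension $2c$. Then \eqref{eq_conj} holds for $X$.
\end{corollary}

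Subvarieties of this kind exist in every codimension $c\le n$ for the Hilbert--Chow morphisms of the two infinite series. We do not know whether they exist in general.

\subsection{Structure of the paper}
In Section \ref{sect_llv} we make $\fg$ act on the cohomology of fixed loci and study restriction. Section \ref{sect_lef} contains the non-vanishing result on which the induction rests. Theorem \ref{thm_main} is proved in Section \ref{sect_proof}, and Theorem \ref{thm_smooth} in Section \ref{sect_smooth}. Examples are given in Section \ref{sect_ex}. The Appendix collects the representation theory that we use.

\section{The LLV algebra and fixed loci}\label{sect_llv}
Orbifolds are smooth and separated. The orbifold $X$ is effective, but its fixed loci need not be. A \emph{hyper-K\"ahler structure} is a Riemannian metric with parallel orthogonal complex structures $I,J,K$ satisfying the quaternion relations. We write $\sigma$ for the holomorphic symplectic form with respect to $I$. Hodge theory, Serre duality and the Bochner principle hold on compact orbifolds as they do on manifolds.

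\subsection{Hyper-K\"ahler structures}
Let $X$ be a primitive hyper-K\"ahler orbifold, $\bar V=H^2(X,\RR)$, and $\bar q$ the Beauville--Bogomolov--Fujiki form. We use the following standard consequence of the orbifold Calabi--Yau theorem and of the local Torelli theorem for locally trivial deformations \cite{fujiki,campana,BL22}.

\begin{quote}
The differentiable orbifold $X$ carries hyper-K\"ahler structures. For each of them the three K\"ahler classes are $\bar q$-orthogonal, with equal positive squares. The $3$-planes $F\subset\bar V$ that they span contain a nonempty open subset of the Grassmannian.
\end{quote}

\subsection{Fixed loci}\label{ss_fixed}
Fix $x\in X$ and elements $s_1,\dots,s_n\in G_x$. For $A\subset\{1,\dots,n\}$, consider the compact orbifold parametrizing a point $y\in X$ together with a tuple $(g_a)_{a\in A}$ in $G_y$. Let $Z_A$ be its connected component through $(x,(s_a))$. In a chart, $Z_A$ is the common fixed locus of the $g_a$, modulo their centralizer.

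We have $Z_\emptyset=X$. For $A\subset B$, forgetting part of the tuple gives an immersion $Z_B\to Z_A$. Along $Z_A$ the linear action of the tuple on the tangent space of $X$ is constant up to conjugacy.

The definition of $Z_A$ involves only the differentiable orbifold $X$. For \emph{every} hyper-K\"ahler structure on $X$, the local groups act by isometries preserving $I,J,K$. Hence $Z_A$ is a totally geodesic hyper-K\"ahler suborbifold for all these structures at once. It need not be primitive.

\begin{proposition}\label{prop_action}
Let $Z=Z_A$ have dimension $2m$. Then $H^*(Z)$ is a module over the LLV algebra $\fg$ of $X$. Here $L_u$, for $u\in\bar V$, acts by cup product with $u|_Z$, and the grading element $h$ acts on $H^k(Z)$ by $k-2m$. For each hyper-K\"ahler structure on $X$, the corresponding subalgebra $\so(4,1)\subset\fg$ acts as Verbitsky's algebra of the induced structure on $Z$.
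\end{proposition}

\begin{proof}
We follow \cite[\S4]{ll97}, working on $H=H^*(X)\oplus H^*(Z)$. Let $\Lambda_u$ complete $L_u$ and $h$ to an $\mathfrak{sl}_2$-triple, when this is possible, and put $\tilde\Lambda_u=\frac12\bar q(u)\Lambda_u$. This is a rational function of $u$.

Let $F$ be the $3$-plane of a hyper-K\"ahler structure. Verbitsky's pointwise computation \cite{ver90} applies to both $X$ and $Z$. It shows that $\tilde\Lambda_u$ is linear in $u\in F$, and that for $u,v,w\in F$
\begin{align*}
[L_u,L_v]&=[\tilde\Lambda_u,\tilde\Lambda_v]=0,\\
[[L_u,\tilde\Lambda_v],L_w]&=\bar q(u,v)L_w+\bar q(v,w)L_u-\bar q(u,w)L_v,
\end{align*}
together with the last relation with $L$ and $\tilde\Lambda$ exchanged. The triples $(u,v,w)$ lying in such a plane are Zariski dense in $\bar V^3$. So $\tilde\Lambda$ is linear on $\bar V$, and the relations hold identically.

The Lie algebra $\fg'$ generated on $H$ therefore lives in degrees $-2,0,2$, with $\fg'_{\pm2}\cong\bar V$. The kernel of $\fg'\to\fg$ lies in degree $0$ and commutes with $\fg'_{\pm2}$, so it is central. Moreover $\fg'$ is perfect, since $h\in\fg'$. As $\fg$ is semisimple, the kernel is zero.
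\end{proof}

Write $\fg=\fg_{-2}\oplus(\bar\fg\oplus\RR h)\oplus\fg_2$, with $\bar\fg=\so(\bar V)$. From now on we fix one complex structure and use complex coefficients. Choose the Cartan subalgebra as in \cite[\S2.2]{GKLR}. A vector of weight $\theta$ in $H^*(Z)$ then has Hodge type
\begin{equation}\label{eq_type}
(p,q)=(m+\theta_0+\theta_1,\ m+\theta_0-\theta_1),
\end{equation}
and $(\theta_2,\dots,\theta_r)$ is its weight for $\mathfrak l=\so(H^{1,1}(X))\subset\bar\fg$. Since $0\le p,q\le 2m$, we have $|\theta_0|+|\theta_1|\le m$. The Weyl group permutes the coordinates, so
\begin{equation}\label{eq_trivial}
|\theta_i|+|\theta_j|\le m\qquad(i\ne j)
\end{equation}
for every weight of $H^*(Z)$.

Let $\Lambda_\sigma$ denote contraction with the bivector dual to $\sigma$, normalized by $\Lambda_\sigma\sigma=m$. It is given by an element of the complexified $\so(4,1)$, and it commutes with $\mathfrak l$.

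\subsection{Restriction}
\begin{lemma}\label{lem_box}
Let $j:Z_B\to Z_A$ be one of the immersions above.
\begin{enumerate}
\item The map $j^*$ is $\bar\fg$-equivariant.
\item Suppose that $j$ has codimension $2$, and that $j^*$ is nonzero on a submodule $V_\mu\subset H^*(Z_A)$. Then $\mu$ is the sum of a weight of $V$ and a weight of $H^*(Z_B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $j^*$ respects the Hodge decomposition for each complex structure of each hyper-K\"ahler structure. The corresponding Hodge operators span the subalgebras $\so(F)$, and these span $\bar\fg$. This proves (1).

For (2), view $j^*$ as a vector in the $\fg$-module $\Hom(V_\mu,H^*(Z_B))$. It is killed by $\bar\fg$, and also by $\fg_2$, because it is a ring homomorphism. The gradings on the two sides are centered at $\dim Z_A$ and $\dim Z_A-2$, so $h$ acts on it by $2$. Thus $j^*$ is a highest weight vector of weight $\varepsilon_0$, and it generates a copy of $V$. We obtain a nonzero, hence injective, $\fg$-map $V_\mu\to V^*\otimes H^*(Z_B)$.
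\end{proof}

\section{A Lefschetz theorem in codimension two}\label{sect_lef}
In this section $M$ is any compact connected orbifold of dimension $2m$ with a hyper-K\"ahler structure. Let $j:Z\to M$ be a totally geodesic hyper-K\"ahler immersion of codimension $2$, with $Z$ compact and connected, and let $N$ be its normal bundle.

A class $\gamma\in H^q(M,\Omega^p_M)$ can be restricted to $Z$ in two ways. We write
\[
\gamma|_Z\in H^q(Z,j^*\Omega^p_M),\qquad j^*\gamma\in H^q(Z,\Omega^p_Z).
\]
The first remembers the conormal directions, and it satisfies a Lefschetz theorem. The second is topological, and it is the one to which Lemma \ref{lem_box} applies.

\begin{proposition}\label{prop_lef}
Let $Z_1,\dots,Z_k\to M$ be immersions as above, passing through a point $x$. Suppose that their normal planes at $x$ span $T_xM$. If $q<m$ and $0\ne\gamma\in H^q(M,\Omega^p_M)$, then $\gamma|_{Z_a}\ne0$ for some $a$.
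\end{proposition}

\begin{proof}
By Serre duality there is a class $\tau_a\in H^2(M,\calO_M)$ such that
\begin{equation}\label{eq_tau}
\int_M\tau_a\wedge\phi\wedge\sigma^m=\int_{Z_a}\phi\wedge\sigma^{m-1}
\qquad\text{for all }\phi\in H^{2m-2}(M,\calO_M).
\end{equation}
Suppose that $\gamma|_{Z_a}=0$. For $\gamma'\in H^{2m-2-q}(M,\Omega^{2m-p}_M)$, write $\gamma\wedge\gamma'=\phi\wedge\sigma^m$. Then $\phi$ restricts to zero in $H^{2m-2}(Z_a,\calO)$, so $\int\tau_a\wedge\gamma\wedge\gamma'=0$. Hence $\tau_a\wedge\gamma=0$. It therefore suffices to show that multiplication by $\tau=\sum\tau_a$ is injective on $H^q(M,\Omega^p_M)$.

We compute the harmonic representative of $\tau_a$. The metric is Ricci-flat, so we may take $\phi$ in \eqref{eq_tau} to be parallel. Along $Z_a$, write $\sigma=\sigma_{Z_a}+\sigma_N$. Then $\sigma^m=m\,\sigma_{Z_a}^{m-1}\wedge\sigma_N$, and $\sigma_N\wedge\bar\sigma_N$ is a positive multiple of the normal volume form. So at each point of $Z_a$,
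\[
\frac{j^*(\phi\wedge\sigma^{m-1})}{d\vol_{Z_a}}=\kappa\,\frac{\bar\sigma_N\wedge\phi\wedge\sigma^m}{d\vol_M},
\]
where $\kappa>0$ depends only on $m$. This function is constant on $Z_a$, because $Z_a$ is totally geodesic. We evaluate it at $x$.

The forms $\phi$ and $\sigma$ are invariant under holonomy. So we may replace $\bar\sigma_N$ by its average over the closure of the holonomy group of $M$ at $x$, and this average extends to a parallel form. Let $P_a$ be the orthogonal projection of $T_xM$ onto the normal plane of $Z_a$, and let $\langle P_a\rangle$ be its average. We conclude that
\[
\tau_a=\kappa\,\frac{\vol Z_a}{\vol M}\ \bar\sigma\bigl(\langle P_a\rangle\,\cdot\,,\,\cdot\,\bigr).
\]

The normal planes span $T_xM$, so every positive combination of the $P_a$ is positive definite, and so is its average. Thus $\tau$ is a parallel nondegenerate $(0,2)$-form. Wedge product with $\tau$ preserves harmonic forms, and it is pointwise injective on $(p,q)$-forms when $q<m$.
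\end{proof}

We now compare the two restrictions. The splitting $j^*T_M=T_Z\oplus N$ is holomorphic, and $\sigma_N$ trivializes $\wedge^2N^*$. Hence
\[
j^*\Omega^p_M=\Omega^p_Z\ \oplus\ (\Omega^{p-1}_Z\otimes N^*)\ \oplus\ (\Omega^{p-2}_Z\wedge\sigma_N).
\]
Write accordingly $\gamma|_Z=\gamma_0+\gamma_1+\gamma_2\wedge\sigma_N$. We call $\gamma_1$ the \emph{linear term} of $\gamma$ along $Z$.

\begin{lemma}\label{lem_two}
If $\gamma|_Z\neq0$ and its linear term vanishes, then $j^*\gamma\ne0$ or $j^*\Lambda_\sigma\gamma\ne0$.
\end{lemma}

\begin{proof}
The bivector dual to $\sigma$ is the sum of those dual to $\sigma_Z$ and to $\sigma_N$. Therefore $j^*\gamma=\gamma_0$ and $j^*\Lambda_\sigma\gamma=\Lambda_\sigma\gamma_0+\gamma_2$. If both vanish, then $\gamma_0=\gamma_2=0$.
\end{proof}

\section{The LLV weights of an orbifold with a corner}\label{sect_proof}
Let $x$ be a corner of $X$. Root planes are quaternionic lines. So we can choose reflections $s_1,\dots,s_n\in G_x$ whose root planes $N_a$ satisfy $T_xX=N_1\oplus\dots\oplus N_n$. If the corner is right-angled, we choose the $N_a$ pairwise orthogonal.

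The fixed locus $Z_A$ of \S\ref{ss_fixed} has dimension $2(n-|A|)$, and its tangent space at $x$ is $(\sum_{a\in A}N_a)^\perp$. For $a\notin A$, the immersion
\[
j_a:Z_{A\cup\{a\}}\to Z_A
\]
has codimension $2$. Its normal plane at $x$ is the orthogonal projection of $N_a$ to $T_xZ_A$. These planes span $T_xZ_A$, so Proposition \ref{prop_lef} applies to every $Z_A$.

\subsection{Right-angled corners}
We prove the following more precise statement. Its case $A=\emptyset$ is Theorem \ref{thm_main}(1), since by \eqref{eq_type} an integral weight lies in even degree.

\begin{proposition}
Suppose that the $N_a$ are pairwise orthogonal. Then every weight $\theta$ of $H^*(Z_A)$ has integer coordinates and satisfies $|\theta|\le n-|A|$.
\end{proposition}

\begin{proof}
We use induction on $m=n-|A|$. The case $m=0$ is clear. By (R1) of the Appendix it is enough to treat the highest weight $\mu$ of a nontrivial irreducible submodule $V_\mu\subset H^*(Z_A)$.

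By (R2) and \eqref{eq_type}, $V_\mu$ contains a class $\gamma\ne0$ of some type $(p,q)$ with
\[
q=m-\mu_0-\mu_1<m .
\]
By Proposition \ref{prop_lef} there is $a\notin A$ such that $\gamma|_{Z'}\ne0$, where $Z'=Z_{A\cup\{a\}}$.

Reflections with orthogonal root planes commute. So at each point of $Z'$ the element $g_a$ belongs to the local group of $Z_A$, and every form on $Z_A$ is invariant under it. It acts trivially on $T_{Z'}$, and without fixed vectors on the normal plane. Hence the linear term of $\gamma$ along $Z'$ is zero.

Both $\gamma$ and $\Lambda_\sigma\gamma$ lie in $V_\mu$. So Lemma \ref{lem_two} shows that $j_a^*$ is nonzero on $V_\mu$. By Lemma \ref{lem_box}(2) and the induction hypothesis, $\mu$ is integral and $|\mu|\le 1+(m-1)$.
\end{proof}

\subsection{Invariants of independent reflections}
For a general corner, $s_a$ does not act on $Z_A$, and classes on $Z_A$ may have linear terms. The next lemma shows that this does not happen for the classes which come from $X$.

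\begin{lemma}\label{lem_even}
Let $E=T_xX$, let $B\subset\{1,\dots,n\}$, and put $N_B=\sum_{a\in B}N_a$. Let $\iota_B$ be the involution equal to $-1$ on $N_B$ and to $1$ on $N_B^\perp$. If $\phi\in\wedge^*E^*$ is invariant under $s_a$ for all $a\in B$, then $\phi$ is invariant under $\iota_B$.
\end{lemma}

\begin{proof}
Decompose $\phi$ according to $E=N_a\oplus N_a^\perp$. Invariance under $s_a$ kills the part of degree one in $N_a^*$. The parts of degree zero and two are invariant under all of $\Sp(N_a)$. So the annihilator $\mathfrak a$ of $\phi$ in $\mathfrak{sp}(E)=\Sym^2E$ contains $\Sym^2N_a$ for each $a\in B$.

Suppose that $\mathfrak a$ contains $\Sym^2N'$ and $\Sym^2N''$, where $N'$ and $N''$ are not $\sigma$-orthogonal. For $u\in N'$ and $v\in N''$, the bracket $[u^2,v^2]$ is a fixed nonzero multiple of $\sigma(u,v)\,uv$. Thus $uv\in\mathfrak a$ for a dense set of pairs $(u,v)$, and so $\Sym^2(N'+N'')\subset\mathfrak a$.

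Join two elements of $B$ if their root planes are not orthogonal. The connected components of this graph give an orthogonal decomposition $N_B=\bigoplus N^{(i)}$ into quaternionic, hence symplectic, subspaces. We have shown that $\phi$ is invariant under the connected group $\prod\Sp(N^{(i)})$. This group contains $\iota_B$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm_main}}
For $B\supset A$, let $\iota$ be the involution of $T_{Z_A}|_{Z_B}$ which equals $1$ on $T_{Z_B}$ and $-1$ on the normal bundle. Call a class in $H^q(Z_A,\Omega^p)$ \emph{even} if it has a Dolbeault representative with the following property: for every $B\supset A$, its restriction to $Z_B$, as a $(0,q)$-form with values in $\Omega^p_{Z_A}|_{Z_B}$, takes $\iota$-invariant values. We need three remarks.
\begin{enumerate}
\item[(a)] Every class on $X=Z_\emptyset$ is even. Indeed, a form on $X$ is invariant under the local groups. Evaluate it on $q$ antiholomorphic vectors tangent to $Z_B$. These vectors are fixed by the $g_a$ with $a\in B$, so the resulting holomorphic $p$-covector is invariant under the $g_a$. Now apply Lemma \ref{lem_even}.
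\item[(b)] If $\gamma$ is even, then so are $\Lambda_\sigma\gamma$ and $j_a^*\gamma$. This holds because $\iota$ is symplectic and preserves every subspace containing $T_{Z_B}$.
\item[(c)] An even class on $Z_A$ has zero linear term along each $Z_{A\cup\{a\}}$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm_main}(2)]
If $r=1$, the claim is \eqref{eq_trivial}, so assume $r\ge2$. Put $q=n-\mu_0-\mu_1$. By (R2), $V_\mu$ contains a vector $\gamma\neq 0$ of weight $(-\mu_0,\mu_1,\mu_2,\dots,\pm\mu_r)$. Its antiholomorphic degree is $q$, and its $\mathfrak l$-weight is $\lambda=(\mu_2,\dots,\pm\mu_r)$.

We claim that for each $0\le k\le n-q$ there is a set $A$ with $|A|=k$, and a nonzero even class on $Z_A$ of antiholomorphic degree $q$ and $\mathfrak l$-weight $\lambda$. For $k=0$ this is $\gamma$, by (a). Let $\gamma'$ be such a class for some $k<n-q$. Then $q<\frac12\dim Z_A$, so Proposition \ref{prop_lef} gives $a\notin A$ with $\gamma'|_{Z_{A\cup\{a\}}}\ne0$. By (c) and Lemma \ref{lem_two}, one of the classes $j_a^*\gamma'$ and $j_a^*\Lambda_\sigma\gamma'$ is nonzero. It is even by (b), and it has antiholomorphic degree $q$. It has $\mathfrak l$-weight $\lambda$, because $j_a^*$ and $\Lambda_\sigma$ commute with $\mathfrak l$. This proves the claim.

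For $k=n-q$, the weight $\lambda$ occurs in the cohomology of a fixed locus of dimension $2q$. Applying \eqref{eq_trivial} to that locus gives
\[
|\mu_2|+|\mu_3|\le q=n-\mu_0-\mu_1,
\]
which is \eqref{eq_four}. Finally, $b_2\le7$ means that $r\le3$.
\end{proof}

\section{Contractions of hyper-K\"ahler manifolds}\label{sect_smooth}
We turn to Theorem \ref{thm_smooth}. In Section \ref{sect_proof}, hard Lefschetz for $\bar\sigma$ forced a class to survive on a small locus, whose dimension then bounded the weight. Here the locus is $W$. It is large, but its cohomology has small Hodge level.

We use two known facts about a projective symplectic resolution $f:X\to Y$.
\begin{enumerate}
\item[(K)] (Kaledin \cite{kaledin}.) The variety $Y$ has a canonical finite stratification by symplectic manifolds $S$, and the fibers over $S$ have dimension at most $\frac12\operatorname{codim}S$. The cohomology of every fiber of $f$ is of Hodge--Tate type.
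\item[(D)] (Bakker--Lehn \cite{BL21}; see also \cite{AV}.) Suppose that $f$ has relative Picard number one, and let $\delta$ span $(f^*H^2(Y))^\perp$. Then $f$ deforms, locally trivially over $Y$, along the locus of deformations of $X$ on which $\delta$ keeps type $(1,1)$.
\end{enumerate}

Let $W$ and $c$ be as in Theorem \ref{thm_smooth}, and put $\mathfrak s=\so(\delta^\perp)\subset\bar\fg$.

\begin{lemma}\label{lem_W}
The class $[W]\in H^{c,c}(X)$ has the following properties.
\begin{enumerate}
\item It is killed by $\mathfrak s$.
\item If $|p-q|>2(n-c)$, then $[W]\cdot H^{p,q}(X)=0$.
\item If $U\subset H^*(X)$ is a $\bar\fg$-submodule and $[W]\cdot U=0$, then $\bar\sigma^c\cdot U=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $S$ be the stratum containing the generic point of $f(W)$, so that $\operatorname{codim}S\le 2c$. The general fiber of $W\to f(W)$ has dimension $c$. By (K), it follows that $\operatorname{codim}S=2c$, and that $W$ is the closure of a component of $f^{-1}(S)$. By (D), $W$ deforms wherever $\delta$ keeps type $(1,1)$. So $[W]$ is killed by the Hodge operators of all these deformations, and those operators span $\mathfrak s$.

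(2) Put $Z=f(W)$. Stratify $Z$ by smooth varieties over which the sheaves $R^kf_*\QQ$ are variations of mixed Hodge structure. By (K), their weight graded pieces are of Tate type. They therefore have finite monodromy, and become constant on finite \'etale covers of the strata. The compactly supported cohomology of a variety of dimension $d$ has Hodge types $(p,q)$ with $0\le p,q\le d$. The Leray spectral sequence now shows that all Hodge types of $H^*(f^{-1}(Z))$ satisfy $|p-q|\le\dim Z$. Hence a class in $H^{p,q}(X)$ with $|p-q|>\dim Z$ restricts to zero on $W$, and its product with $[W]$ vanishes.

(3) Normalize $\bar q(\sigma,\bar\sigma)=1$, and let $\omega$ be a K\"ahler class. Let $D\in\bar\fg$ act on $H^2(X)$ by
\[
D u=\bar q(u,\bar\sigma)\,\omega-\bar q(u,\omega)\,\bar\sigma .
\]
It is a derivation of $H^*(X)$ of type $(-1,1)$, with $D\sigma=\omega$, $D\omega=-\bar q(\omega)\bar\sigma$ and $D\bar\sigma=0$. Since $H^{0,2c}(X)=\CC\bar\sigma^c$, we have $D^c[W]=a\bar\sigma^c$ for some $a\in\CC$.

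Modulo multiples of $\sigma^{n-c+1}$, the class $D^c(\sigma^n)$ equals $\frac{n!}{(n-c)!}\sigma^{n-c}\omega^c$. By (2), $[W]\cdot\sigma^{n-c+1}=0$. Therefore
\[
a\int_X(\sigma\bar\sigma)^n=(-1)^c\int_X[W]\cdot D^c(\sigma^n)\cdot\bar\sigma^{n-c}
=(-1)^c\frac{n!}{(n-c)!}\int_W(\sigma\bar\sigma)^{n-c}\omega^c .
\]
The last integral is positive, because a symplectic form has rank at least $2(n-c)$ on any subspace of codimension $c$. So $a\ne0$. If $[W]\cdot U=0$, the Leibniz rule gives $(D^k[W])\cdot U=0$ for all $k$. Taking $k=c$ proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_smooth}]
Suppose that $\mu_0+\mu_1\ge c$ and $|\mu_2|>n-c$. Let $U$ be the part of $V_\mu$ of lowest degree. By (R2) and (R3), each irreducible $\mathfrak s$-summand of $U$ has a highest weight whose first coordinate is at least $|\mu_2|$. The Hodge operator of $X$ lies in $\mathfrak s$. So each summand contains a nonzero class of some type $(p,q)$ with
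\[
p-q\ge2|\mu_2|>2(n-c).
\]
By Lemma \ref{lem_W}(2), $[W]$ kills that class. By Lemma \ref{lem_W}(1), it kills the whole summand. Thus $[W]\cdot U=0$, and Lemma \ref{lem_W}(3) gives $\bar\sigma^c\cdot U=0$.

On the other hand, $U$ contains a nonzero class of antiholomorphic degree $n-\mu_0-\mu_1\le n-c$. By hard Lefschetz for $\bar\sigma$, its product with $\bar\sigma^c$ is nonzero. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_b4}]
The form $\bar q$ has signature $(3,1)$, so every nontrivial birational contraction has relative Picard number one. Let $V_\mu$ occur in $H^*(X)$ and put $c=\mu_0+\mu_1$, an integer. We must show that $|\mu_2|\le n-c$.

If $c\le2n/3$, then $|\mu_2|\le c/2\le n-c$. If $c=n$, then $\mu=(n,0,0)$, because all holomorphic forms are powers of $\sigma$ \cite[\S2.2]{GKLR}. In the remaining range, apply Theorem \ref{thm_smooth} to the given deformation.
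\end{proof}

\section{Examples}\label{sect_ex}
The existence of a corner, right-angled or not, is preserved by locally trivial deformations and by finite symplectic quotients. It is also preserved by crepant modifications away from the corner, as long as the result is an orbifold. Here are the basic cases.

\begin{example}
Let $S$ be a K3 surface with one node, and let $G\subset\mathfrak S_n$ be transitive. Then $S^n/G$ is primitive and has a right-angled corner. For the alternating group and $3\le n\le11$, its cohomology is $\Sym^nV\oplus\wedge^nV$. So equality in Theorem \ref{thm_main}(1) is attained by $\mu=(1,\dots,1)$, with $n$ entries, as well as by $\mu=(n)$.
\end{example}

\begin{example}\label{ex_tori}
Let $A$ be a complex $2$-torus, and let $L$ be an irreducible root lattice of rank $n$ with Weyl group $\mathfrak W$. Then $(A\otimes L)/\mathfrak W$ is primitive with $b_2=6$, and the origin is a corner. In type $\mathrm A_n$ with $n\ge2$, the cubic invariant of $\mathfrak W$ gives $b_3\neq0$. So the vanishing of odd cohomology does require the corner to be right-angled.

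Next let $C=(\CC/\ZZ[e^{2\pi i/3}])^n$ with $n\ge3$, and let $G$ be the complex reflection group $G(3,3,n)$ or $G(3,1,n)$. The reflection representation of $G$ is irreducible and not self-dual. Hence $(C\times C^\vee)/G$ is primitive with $b_2=4$. The origin is a corner, so \eqref{eq_conj} holds.
\end{example}

\begin{example}\label{ex_fail}
Take $L$ of type $\mathrm A_n$ with $n\ge3$, and let $\mathfrak W^+$ be the alternating group. It acts absolutely irreducibly on $L\otimes\QQ$, so $X=(A\otimes L)/\mathfrak W^+$ is primitive with $b_2=6$. It is a double cover of the orbifold above, and it has no reflections.

An orthonormal basis of $L\otimes\RR$ identifies $H^*(A\otimes L)$ with $H^*(A)^{\otimes n}$ as a $\fg$-module. A nonzero weight vector $dz\in H^{1,0}(A)$ has a weight of the form $(\pm\frac12,\pm\frac12,\pm\frac12,\pm\frac12)$. The form $dz_1\wedge\dots\wedge dz_n$ is $\mathfrak W^+$-invariant, and all four coordinates of its weight are $\pm n/2$. Thus \eqref{eq_nagai} fails on $X$.
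\end{example}

\begin{remark}
On a manifold, the class $c_2(X)$ behaves in one respect like the class of a fixed locus of codimension $2$: its contraction with $\Lambda_\sigma$ is a nonzero multiple of $\bar\sigma$. What is missing is a space of dimension $2n-2$ which represents it and whose cohomology is a $\fg$-module. This is the reason why our argument does not settle the case $b_2=4$.
\end{remark}

\appendix
\section{Weights and branching for Lie algebras of type BD}
We use three standard facts; see \cite[\S\S14, 18, 25.3]{FH}. Let $V_\mu$ be an irreducible $\fg$-module.
\begin{enumerate}
\item[(R1)] The Weyl group acts by permutations and sign changes of the coordinates, with an even number of sign changes in type D. The weights of $V_\mu$ lie in the convex hull of the orbit of $\mu$, and they differ from $\mu$ by integral vectors. So they satisfy $|\theta|\le|\mu|$, and they are integral if $\mu$ is.
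\item[(R2)] The part of $V_\mu$ of lowest degree has $\theta_0=-\mu_0$. It is an irreducible $\bar\fg$-module, with highest weight $(\mu_1,\dots,\mu_r)$ in type B and $(\mu_1,\dots,\mu_{r-1},-\mu_r)$ in type D.
\item[(R3)] Let $d\geq 4$. If the irreducible $\so(d)$-module of highest weight $(\lambda_1,\lambda_2,\dots)$ is restricted to $\so(d-1)$, then the highest weight $(\nu_1,\dots)$ of each summand satisfies $\lambda_1\ge\nu_1\ge|\lambda_2|$.
\end{enumerate}

\end{document}
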